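\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\No}{\mathbf{No}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Eu}{\mathcal{Y}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

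\title{Growth rates beyond hyperseries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hyperseries, and with them surreal numbers, were expected to provide a universal domain for regular growth rates under differentiation and composition. We show that no such domain exists: there are o-minimal expansions of the real field whose Hardy fields embed neither into the surreal numbers nor jointly into any H-field with composition. We also show that no algorithm decides whether a system of algebraic differential-difference equations has a solution in a Hardy field. Both results involve only the two translations $x+1$ and $x+\sqrt2$.
\end{abstract}

\section{Introduction}

\subsection{Toward a universal domain for growth rates}

Since the work of du~Bois-Reymond and Hardy~\cite{Hardy}, one aim of asymptotic analysis has been a calculus that accounts for every real function of regular growth. There are two standard ways to make regularity precise. The weaker one asks that the germ at infinity belong to a \emph{Hardy field}, that is, a field of germs closed under differentiation. The stronger one asks that the function be definable in an \emph{o-minimal} expansion of the real field. The germs definable in such an expansion form a Hardy field that is also closed under composition.

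As long as differentiation is the only functional operation, this aim has been reached. Berarducci and Mantova~\cite{BM} defined a derivation on Conway's field $\No$ of surreal numbers. Aschenbrenner, van den Dries, and van der Hoeven proved that every Hardy field embeds into the resulting ordered differential field~\cite{ADH19}. They also proved that all maximal Hardy fields have the same first order theory as the field $\TT$ of transseries~\cite{ADHmax}, and that this theory is decidable~\cite{ADH17}. In particular, an algorithm can tell whether a system of algebraic differential equations over $\Z$ has a solution in some Hardy field.

Composition calls for a larger formal field. For instance, the equation $E(x+1)=\exp E(x)$ has no solution in $\TT$, but it has solutions in an o-minimal structure, as Chernikov, Kaplan, and Padgett recently showed~\cite{CKP}. \emph{Hyperseries} were introduced to supply such missing growth rates~\cite{Ecalle,Schmeling,DHK,BHK}. Bagayoko and van der Hoeven made $\No$ into a hyperserial field~\cite{BH1} and described surreal numbers as hyperseries in $\omega$~\cite{BH2}. The program of transporting derivation and composition to $\No$ along this description is discussed in~\cite{Bag}.

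The guiding idea of this work is that hyperseries should cover all regular orders of growth~\cite[Section~1]{DHK}. Two precise goals are formulated in~\cite[Section~4]{ADH18}. The first is \emph{closure}: hyperseries should have the intermediate value property for all functionals built from the field operations, differentiation, and composition~\cite[Conjecture~4.3]{ADH18}. The second is \emph{universality}: H-fields with a composition law should always embed into the hyperseries. The Hardy fields of o-minimal structures are the most natural test for the second goal.

In this paper we show that universality fails already for these Hardy fields, and that no modification of the notion of hyperseries can restore it. Functional equations have regular solutions that contradict one another, and the existence of regular solutions is undecidable.

It is known that two o-minimal structures need not have a common o-minimal expansion~\cite{RSW}. Rolin, Sanz, and Sch\"afke~\cite{RSS} obtained examples from solutions of a differential equation that differ by an exponentially small oscillation. Such incompatibilities concern actual real functions. They do not in themselves prevent the two Hardy fields from embedding into a common abstract field, where the two solutions may receive the same image. We will use oscillations of the same kind as in~\cite{RSS}. The new point is that two such oscillations can combine into a real constant that every embedding must preserve.

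Undecidability results are also known for difference equations whose solutions may oscillate freely; see~\cite{PSW}. The difficulty here is to encode the integers when no definable function is allowed to oscillate.

\subsection{Outline of the results}

Throughout the paper, we set
\[ \alpha_1:=1,\qquad \alpha_2:=\sqrt2,\qquad \sigma_jf:=f\circ(x+\alpha_j)\quad(j=1,2). \]
We will need very little of a composition law. A \emph{shift field} is essentially an H-field equipped with two such translations $\sigma_1,\sigma_2$ (see Definition~\ref{def-shift}). Any candidate for a universal domain is in particular a shift field.

\begin{theorem}\label{th-joint}
There is a family of $2^{2^{\aleph_0}}$ o-minimal expansions of the real exponential field such that no shift field, whether a set or a proper class, admits embeddings of the Hardy fields of two distinct members of the family.
\end{theorem}

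By a \emph{system} we mean a finite set of polynomial equations, with integer coefficients, in
\[ y_l(x),\quad y_l'(x),\quad y_l(x+1),\quad y_l(x+\sqrt2)\qquad(l=1,\ldots,n). \]

\begin{theorem}\label{th-undecidable}
No algorithm decides whether a system has a solution in some Hardy field. The same holds for solutions in some Hardy field closed under composition, and for solutions definable in some o-minimal expansion of the real field. In each case, the set of systems without such a solution is not recursively enumerable.
\end{theorem}

Both theorems come from one explicit family of equations. Given $\xi\in\R$ and complex numbers $\chi_1,\chi_2$ of modulus one, we define, for complex valued germs $p$ and $q$,
\begin{equation}\label{eq-operators}
\nabla p:=p'+\ii\xi p,\qquad \tau_jp:=\chi_j\sigma_jp,\qquad \pair pq:=\Im(\bar pq).
\end{equation}
Given a real germ $r$, the \emph{area system} in the complex unknowns $g_1,g_2$ and the real unknowns $h_1,h_2$ is
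\begin{align}
\nabla g_j&=\tau_jr-r &&(j=1,2),\label{eq-A1}\\
\tau_1g_2-g_2&=\tau_2g_1-g_1,\label{eq-A2}\\
h_j'&=\pair{g_j}{r+\tau_jr} &&(j=1,2).\label{eq-A3}
\end{align}
The \emph{defect} of a solution is
\begin{equation}\label{eq-defect}
\kappa:=\bigl(h_1+\sigma_1h_2+\pair{g_1}{\tau_1g_2}\bigr)-\bigl(h_2+\sigma_2h_1+\pair{g_2}{\tau_2g_1}\bigr).
\end{equation}
We write $\mathbf A_\xi$ for the area system with $r=\e^x/x$ and $\chi_j=\e^{\ii\xi\alpha_j}$.

In Section~\ref{sec-defects} we show that, for $\xi>0$, all solutions of $\mathbf A_\xi$ in a given shift field have the same defect, and that this defect is zero in fields of formal series. For germs in o-minimal structures, on the other hand, the defects can be chosen freely.

\begin{theorem}\label{th-defects}
For every function $c:\R^{>}\longrightarrow\R$, there is an o-minimal expansion of the real exponential field whose Hardy field $\HH_c$ contains, for each $\xi>0$, a solution of $\mathbf A_\xi$ with defect $c(\xi)$.
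\end{theorem}

The solutions are explicit real analytic functions, built from exponential integrals. The main work is to prove o-minimality. In Section~\ref{sec-configurations} we prove a functional transcendence theorem for Euler's equation over valued fields. In Section~\ref{sec-ominimal} we apply it in an ultrapower of $\CC$ in order to verify a criterion of Lion~\cite{Lion}.

In Section~\ref{sec-conclusion} we deduce Theorems~\ref{th-joint} and~\ref{th-undecidable}, together with the following answer to the embedding problem of~\cite{ADH18}.

\begin{theorem}\label{th-surreal}
Assume that $c$ is not identically zero. Then $\HH_c$ does not embed into a shift field of either of the following kinds:
\begin{enumerate}[a)]
\item a field of well-based series with a strongly linear derivation, such as $\No$ with any strongly linear derivation and any compatible composition law;
\item a shift field with the intermediate value property for differential polynomials.
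\end{enumerate}
\end{theorem}

Part~(b) shows that closure and universality exclude each other. The closure conjecture itself is not settled here.

\section{Hardy fields and shift fields}\label{sec-prelim}

\subsection{Germs}

Let $\mathcal C$ be the ring of germs at $+\infty$ of real functions that are eventually $n$ times continuously differentiable, for every $n\in\N$. This differential ring contains all Hardy fields, and its constants are the real numbers. Definability is always meant with real parameters. The \emph{Hardy field} of an o-minimal expansion of the real field is the subfield of $\mathcal C$ formed by the germs of its definable unary functions. A complex valued function is definable if its real and imaginary parts are.

\subsection{Shift fields}

A \emph{shift ring} is a commutative $\R$-algebra $A$ with an $\R$-linear derivation and two commuting endomorphisms $\sigma_1,\sigma_2$ that commute with the derivation and fix its constants. We extend these operators $\CC$-linearly to $A[\ii]$. The ring $\mathcal C$ is a shift ring.

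\begin{definition}\label{def-shift}
A \textbf{shift field} is an ordered field $K\supseteq\R$, possibly a proper class, which is a shift ring and has a distinguished element $x$ such that, writing $C$ for the field of constants,
\begin{enumerate}[a)]
\item $x>C$, $x'=1$, and $\sigma_jx=x+\alpha_j$ for $j=1,2$;
\item $f>C\Longrightarrow f'>0$, for all $f\in K$.
\end{enumerate}
An \textbf{embedding} of shift fields is an $\R$-linear embedding of ordered fields that preserves $x$, the derivation, $\sigma_1$, and $\sigma_2$.
\end{definition}

\begin{example}
Let $K\supseteq\R$ be an H-field with an associative composition law. Assume that right compositions are $C$-algebra morphisms, that the chain rule holds, and that there is an identity element $x>C$. Then $K$ is a shift field for $\sigma_jf:=f\circ(x+\alpha_j)$. This covers $\TT$, the Hardy fields of o-minimal structures, and $\No$ with any composition law of the expected kind, with $x=\omega$.
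\end{example}

\subsection{Two o-minimality theorems}

A \emph{geometric family} consists of an $\R$-algebra $\mathfrak F_n$ of $C^\infty$ functions $\R^n\longrightarrow\R$ for each $n$, such that:
\begin{itemize}
\item $\mathfrak F_n$ contains the polynomials and is closed under partial derivatives;
\item if $f\in\mathfrak F_n$ has no zero, then $1/f\in\mathfrak F_n$;
\item if $f\in\mathfrak F_n$ and $\ell:\R^m\longrightarrow\R^n$ is affine, then $f\circ\ell\in\mathfrak F_m$.
\end{itemize}
A zero of a map $\Phi\in(\mathfrak F_n)^n$ is \emph{regular} if the Jacobian matrix of $\Phi$ is invertible at this zero. The following criterion builds on Wilkie's theorem of the complement~\cite{Wilkie}.

\begin{theorem}[Lion~\cite{Lion}]\label{th-Lion}
Let $(\mathfrak F_n)_n$ be a geometric family such that, for all $n$, every $\Phi\in(\mathfrak F_n)^n$ has only finitely many regular zeros. Then the expansion of the real field by all functions of the family is o-minimal.
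\end{theorem}

\begin{theorem}[Speissegger~\cite{Speissegger}]\label{th-Pfaff}
Every o-minimal expansion of the real field has an o-minimal expansion in which $\exp$ is definable, and in which every antiderivative of a continuous definable function on an open interval is definable.
\end{theorem}

\section{Area defects}\label{sec-defects}

The area system has a geometric origin. Consider a plane curve with velocity $\e^{\ii\xi x}r$, and let $\chi_j=\e^{\ii\xi\alpha_j}$. We obtain a solution by taking for $\e^{\ii\xi x}g_j$ the chord between the times $x$ and $x+\alpha_j$, and for $h_j$ twice the signed area between this chord and the curve. Its defect is zero because area is additive. However, the equations only determine the chords up to constant vectors $a_1,a_2$. Adding such vectors changes the defect by twice the signed area of the parallelogram that they span. This is the classical commutator formula of the Heisenberg group.

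\subsection{The area formula}

Let $A$ be a shift ring, and fix $\xi\in\R$, $r\in A$, and $\chi_1,\chi_2\in\CC$ of modulus one. The formulas (\ref{eq-operators})--(\ref{eq-defect}) make sense for $g_j\in A[\ii]$ and $h_j\in A$; we then speak of solutions \emph{in} $A$. The operators $\nabla,\tau_1,\tau_2$ commute, the pairing is antisymmetric, and
\[ \pair pq'=\pair{\nabla p}q+\pair p{\nabla q},\qquad \sigma_j\pair pq=\pair{\tau_jp}{\tau_jq}. \]
Equation (\ref{eq-A3}) determines $h_j$ from $g_j$ up to a constant, and these constants cancel in (\ref{eq-defect}). Hence \emph{the defect of a solution depends only on $g_1$ and $g_2$}.

\begin{lemma}\label{lem-area}
Let $y,b_1,b_2\in A[\ii]$ and $w\in A$ satisfy
\[ \nabla y=r,\qquad w'=\pair yr,\qquad \nabla b_j=0,\qquad \tau_1b_j=\tau_2b_j=b_j\qquad(j=1,2). \]
Then the area system has the solution
\[ g_j:=\tau_jy-y+b_j,\qquad h_j:=\sigma_jw-w-\pair y{\tau_jy}+\pair{b_j}{y+\tau_jy}, \]
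and its defect is $2\pair{b_1}{b_2}$.
\end{lemma}

\begin{proof}
Equations (\ref{eq-A1}) and (\ref{eq-A2}) hold because the operators commute. Next,
\begin{align*}
h_j'&=\pair{\tau_jy}{\tau_jr}-\pair yr-\pair r{\tau_jy}-\pair y{\tau_jr}+\pair{b_j}{r+\tau_jr}\\
&=\pair{\tau_jy-y+b_j}{r+\tau_jr},
\end{align*}
which is (\ref{eq-A3}). Set $y_1:=\tau_1y$ and $y_{12}:=\tau_1\tau_2y$. Then
\begin{align*}
h_1&=\sigma_1w-w-\pair y{y_1}+\pair{b_1}{y+y_1},\\
\sigma_1h_2&=\sigma_1\sigma_2w-\sigma_1w-\pair{y_1}{y_{12}}+\pair{b_2}{y_1+y_{12}},\\
\pair{g_1}{\tau_1g_2}&=\pair{y_1}{y_{12}}-\pair y{y_{12}}+\pair y{y_1}\\
&\qquad+\pair{b_1}{y_{12}-y_1}+\pair{b_2}{y-y_1}+\pair{b_1}{b_2}.
\end{align*}
The sum of these three expressions is
\[ \sigma_1\sigma_2w-w-\pair y{y_{12}}+\pair{b_1+b_2}{y+y_{12}}+\pair{b_1}{b_2}. \]
Exchanging the indices $1$ and $2$ changes the sign of the last term and fixes the others.
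\end{proof}

\subsection{Defects in shift fields}

\begin{lemma}\label{lem-rigid}
Let $K$ be a shift field and assume that $\xi\neq0$. Then all solutions of the area system in $K$ have the same defect. Multiplying $r$ by a non-zero constant $\lambda$ multiplies this defect by $\lambda^2$.
\end{lemma}

\begin{proof}
For the first assertion, it suffices by (\ref{eq-A1}) to show that $\nabla$ is injective. Note that if $f\in K$ is bounded in absolute value by a constant, then $\varepsilon x\pm f>C$ for every constant $\varepsilon>0$, whence $|f'|<\varepsilon$.

Now let $\nabla p=0$. Then $(p\bar p)'=0$, so $\Re p$ and $\Im p$ are bounded by constants. Since $p=\ii p'/\xi$, it follows that $|\Re p|$ and $|\Im p|$ are smaller than every positive constant. The constant $p\bar p$ is therefore zero, and so is $p$.

For the second assertion, replace $(g_j,h_j)$ by $(\lambda g_j,\lambda^2h_j)$.
\end{proof}

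\begin{proposition}\label{prop-vanishing}
Let $K$ be a shift field of one of the two kinds in Theorem~\ref{th-surreal}. Let $\xi>0$ and $r=e/x$, where $e\in K$ satisfies $e'=e>0$. Then every solution of the area system in $K$ has defect zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-rigid} and Lemma~\ref{lem-area} with $b_1=b_2=0$, it suffices to find $y\in K[\ii]$ and $w\in K$ with $\nabla y=r$ and $w'=\pair yr$.

In case~(a), the element $x^{-1}$ is infinitesimal. So $K$ contains $\R[[x^{-1}]]$, and the derivation $\partial$ acts termwise on this ring. For $\lambda\in\CC^{\neq}$, the operator $\partial+\lambda$ is bijective on $\CC[[x^{-1}]]$, with inverse $\sum_{m}(-1)^m\lambda^{-m-1}\partial^m$. Take $p\in\CC[[x^{-1}]]$ and $q\in\R[[x^{-1}]]$ with
\[ p'+(1+\ii\xi)p=x^{-1},\qquad q'+2q=x^{-1}\Im\bar p. \]
Then $y:=ep$ and $w:=e^2q$ are as required.

In case~(b), the differential polynomial $Z''+\xi^2Z-r$ is negative at $0$ and positive at $e$. Let $z\in(0,e)$ be a zero, and set $y:=z'-\ii\xi z$. Then $\nabla y=r$, and $\pair yr=\xi zr$ lies in $(0,e^2)$. So $W'-\pair yr$ is negative at $0$ and positive at $e^2$, and it has a zero $w$.
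\end{proof}

\subsection{Defects of germs}

For actual germs, a non-zero defect requires a resonance between $\xi$ and the numbers $\chi_j$. This is how the integers will enter the proof of Theorem~\ref{th-undecidable}.

\begin{lemma}\label{lem-resonance}
Let $r\in\mathcal C$. If the area system has a solution in $\mathcal C$ with non-zero defect, then $\chi_j=\e^{\ii\xi\alpha_j}$ for $j=1,2$.
\end{lemma}

\begin{proof}
By integration, we find $y\in\mathcal C[\ii]$ with $\nabla y=r$. By (\ref{eq-A1}), there are $a_1,a_2\in\CC$ with
\[ g_j=\tau_jy-y+a_j\e^{-\ii\xi x}. \]
Setting $\mu_j:=\chi_j\e^{-\ii\xi\alpha_j}$, equation (\ref{eq-A2}) becomes $(\mu_1-1)a_2=(\mu_2-1)a_1$.

Assume that $\mu_1\neq1$. After adding $a_1(\mu_1-1)^{-1}\e^{-\ii\xi x}$ to $y$, we have $a_1=0$, and therefore $a_2=0$. Since $\pair yr$ has an antiderivative in $\mathcal C$, Lemma~\ref{lem-area} shows that the defect is zero. The case $\mu_2\neq1$ is symmetric.
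\end{proof}

Let us now solve $\mathbf A_\xi$ explicitly. For $z\in\CC\setminus\R$, set
\[ \Eu(z):=\int_0^\infty\frac{\e^{-t}}{z-t}\,\dd t. \]
Integration by parts shows that $\Eu$ satisfies \emph{Euler's equation}
\begin{equation}\label{eq-Euler}
\frac{\dd Y}{\dd z}+Y=\frac1z.
\end{equation}
For each $m\in\N$, we also have
\begin{equation}\label{eq-estimate}
\Bigl|\Eu(z)-\sum_{l<m}\frac{l!}{z^{l+1}}\Bigr|=\Bigl|\frac1{z^m}\int_0^\infty\frac{t^m\e^{-t}}{z-t}\,\dd t\Bigr|\leqslant\frac{m!}{|z|^m\,|\Im z|}.
\end{equation}

\begin{example}\label{ex-solution}
Let $\xi\neq0$, $s:=1+\ii\xi$, and $a_1,a_2\in\CC$. For $x\geqslant1$, define
\begin{equation}\label{eq-phi}
\varphi_{\xi,j}(x):=\e^{s\alpha_j}\Eu(s(x+\alpha_j))-\Eu(sx)+a_j\e^{-sx}.
\end{equation}
By (\ref{eq-Euler}), we have
\begin{equation}\label{eq-phi-der}
\varphi_{\xi,j}'(x)=\frac{\e^{s\alpha_j}}{x+\alpha_j}-\frac1x-s\,\varphi_{\xi,j}(x).
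\end{equation}
Lemma~\ref{lem-area} applies to $\mathbf A_\xi$ in $\mathcal C$, with $y=\e^x\Eu(sx)$ and $b_j=a_j\e^{-\ii\xi x}$. Hence the germs $g_j=\e^x\varphi_{\xi,j}$, together with any antiderivatives $h_j$ as in (\ref{eq-A3}), form a solution of $\mathbf A_\xi$. Its defect is $2\Im(\bar a_1a_2)$.
\end{example}

It remains to show that no first order formula can expose the oscillating term in (\ref{eq-phi}).

\section{Configurations}\label{sec-configurations}

This section is purely algebraic. We consider finitely many points $(z,Y)$ over a valued field that satisfy the asymptotic estimates and Taylor formulas for solutions of Euler's equation. Points that are not infinitely close need not come from the same solution. We will construct a non-zero derivation for which all these points satisfy Euler's equation.

For a field extension $L/k$ of characteristic zero, let $\Omega_{L/k}$ be the space of K\"ahler differentials. To a point $p=(z,Y)\in L^{\neq}\times L$, we attach the form
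\[ \varpi_p:=\dd Y+(Y-z^{-1})\,\dd z. \]
A derivation $D$ is \emph{compatible} with $p$ if $DY=(z^{-1}-Y)\,Dz$.

\subsection{Functional transcendence}

The next result is of Ax--Schanuel type. Its proof follows Ax's method~\cite{Ax}; see~\cite{BCFN} for related arguments with non-commutative groups.

We will use the following classical fact: if $\dd E/E=\dd z$ in $\Omega_{L/k}$, with $k$ algebraically closed, then $E,z\in k$. Indeed, otherwise $k(z,E)$ would be the function field of a curve, on which $\dd z$ has a multiple pole whereas $\dd E/E$ has only simple poles.

\begin{proposition}\label{prop-Ax}
Let $(L,D)$ be a differential field of characteristic zero whose field of constants $k$ is algebraically closed. Let $p_j=(z_j,Y_j)$, for $j=1,\ldots,n$, be points with which $D$ is compatible. If the $z_j$ are pairwise distinct and lie outside $k$, then the forms $\varpi_{p_j}$ are $L$-linearly independent in $\Omega_{L/k}$.
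\end{proposition}

\begin{proof}
After passing to a Picard--Vessiot extension, which has the same constants, we may assume that there are $E_j\in L^{\neq}$ with $DE_j=E_j\,Dz_j$. Set
\[ \theta_j:=\frac{\dd E_j}{E_j}-\dd z_j,\qquad \eta_j:=E_j\varpi_{p_j}. \]
We have $\theta_j\neq0$ by the above fact, and a direct computation gives
\[ \dd\theta_j=0,\qquad \dd\eta_j=\theta_j\wedge\eta_j. \]
The contractions of $\theta_j$ and $\eta_j$ with $D$ vanish. By Cartan's formula, these forms are therefore killed by the Lie derivative $\mathcal L_D$.

Recall that $\mathcal L_D(f\eta)=(Df)\eta+f\mathcal L_D\eta$. Applying $\mathcal L_D$ to a shortest linear relation in which one coefficient is $1$, we see that forms in $\ker\mathcal L_D$ are independent over $L$ as soon as they are independent over $k$. It is therefore enough to prove that the space
\[ W:=\Bigl\{(c_j)\in k^n:\sum_jc_j\eta_j\in k\theta_1+\cdots+k\theta_n\Bigr\} \]
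is zero.

Let $\Lambda$ be the $k$-span of all $\theta_j$ and $\eta_j$. Choose a $k$-linear form $\psi:\Lambda\longrightarrow k$ such that $\psi(\theta_j)\neq\psi(\theta_l)$ whenever $\theta_j\neq\theta_l$. By what precedes, $\psi$ extends to an $L$-linear form on $\Omega_{L/k}$. For $(c_j)\in W$, exterior differentiation yields $\sum_jc_j\theta_j\wedge\eta_j=0$. Contracting with $\psi$, we obtain
\[ \sum_jc_j\psi(\theta_j)\eta_j=\sum_jc_j\psi(\eta_j)\theta_j. \]
So $W$ is stable under the diagonal matrix with entries $\psi(\theta_j)$.

Assume that $W\neq0$. Then $W$ contains an eigenvector $(c_j)$ of this matrix. After renumbering, we may assume that $c_j\neq0$ exactly for $j\leqslant m$, and then $\theta_1=\cdots=\theta_m$. Write $z:=z_1$, $E:=E_1$, and $\theta:=\theta_1$. By the classical fact, $z_j=z+\beta_j$ and $E_j=\gamma_jE$ for $j\leqslant m$, where the $\beta_j\in k$ are distinct and $\gamma_j\in k^{\neq}$. Thus
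\[ \eta:=\sum_jc_j\eta_j=E\bigl(\dd Y+(Y-\rho)\,\dd z\bigr), \]
where
\[ Y:=\sum_{j\leqslant m}c_j\gamma_jY_j,\qquad \rho:=\sum_{j\leqslant m}\frac{c_j\gamma_j}{z+\beta_j}. \]
Since $\theta\wedge\eta=\dd\eta=0$, we have $\eta=b\theta$ for some $b\in L$. Applying $\mathcal L_D$ gives $b\in k$. For $U:=Y+b/E$, the relation $\eta=b\theta$ becomes
\[ \dd U+(U-\rho)\,\dd z=0. \]
Hence $U$ is algebraic over $k(z)$ and satisfies $\dd U/\dd z+U=\rho$. Taking the normalized trace, we get a solution of this equation in $k(z)$. But for $U\in k(z)$, every finite pole of $\dd U/\dd z+U$ has order at least two, whereas $\rho$ has a simple pole. This is a contradiction.
\end{proof}

\subsection{Configurations in valued fields}

In the remainder of this section, $F$ is an extension of $\CC$ of finite transcendence degree, equipped with a valuation ring $\mathcal O\supseteq\CC$ such that $\CC$ maps onto the residue field. We write $a\preccurlyeq b$ if $a\in\mathcal Ob$, and $a\prec1$ if $a$ lies in the maximal ideal of $\mathcal O$.

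For $m\in\N$, define
\[ P_m(z,Y):=(-1)^m\Bigl(Y-\sum_{l<m}\frac{l!}{z^{l+1}}\Bigr). \]
By induction, the $m$-th derivative of any solution $Y$ of (\ref{eq-Euler}) is $P_m(z,Y)$.

\begin{definition}\label{def-configuration}
A \textbf{configuration} in $F$ is a finite set $\Pi\subseteq F^2$ such that, for all $(z,Y),(\tilde z,\tilde Y)\in\Pi$ and $m\in\N$:
\begin{description}
\item[C1] We have $1\preccurlyeq z$ and $P_m(z,Y)\preccurlyeq z^{-m}$.
\item[C2] If $\tilde z-z\prec1$, then
\[ \tilde Y-\sum_{l<m}\frac{P_l(z,Y)}{l!}(\tilde z-z)^l\preccurlyeq(\tilde z-z)^m. \]
\item[C3] If $z\preccurlyeq1$, then $z-z_0\prec1$ for some $(z_0,Y_0)\in\Pi\cap\CC^2$.
\end{description}
\end{definition}

By \textbf{C1} with $m=0$, we have $Y\preccurlyeq1$. By \textbf{C2} with $m=1$, a point of $\Pi$ is determined by its first coordinate. We call $(z,Y)\in\Pi$ \emph{constant} if $z\in\CC$. In that case, \textbf{C3} shows that $Y\in\CC$ as well. We say that $\Pi$ is \emph{free} if the forms $\varpi_p$ attached to its non-constant points are $F$-linearly independent in $\Omega_{F/\CC}$.

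\subsection{Lifting residual configurations}\label{sec-lifting}

Assume that $F\neq\CC$ and let $\Pi$ be a configuration in $F$. The value group of $F$ is non-trivial and has finite rank. Dividing by its largest proper convex subgroup, we obtain a non-trivial valuation
\[ v:F^{\neq}\longrightarrow\R,\qquad\text{with}\quad a\preccurlyeq b\Longrightarrow v(a)\geqslant v(b). \]
Let $k$ be its residue field and $a\longmapsto[a]$ the residue map. The transcendence degree of $k$ over $\CC$ is smaller than that of $F$. We equip $k$ with the valuation ring $[\mathcal O]$, whose residue field is $\CC$.

If $v(a)\geqslant0$, then $a\preccurlyeq1\Longleftrightarrow[a]\preccurlyeq1$ and $a\prec1\Longleftrightarrow[a]\prec1$. Moreover, the residue map preserves the relation $\preccurlyeq$. It follows that
\[ [\Pi]:=\{([z],[Y]):(z,Y)\in\Pi,\ v(z)=0\} \]
is a configuration in $k$. By \textbf{C3}, its constant points are those of $\Pi$.

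Let $\hat F$ be the completion of $F$ for $v$, with valuation ring $\hat{\mathcal O}$ and maximal ideal $\hat{\mathfrak m}$. For a point $p=(z,Y)\in\hat{\mathcal O}^2$ with $v(z)=0$ and for $\varepsilon\in\hat{\mathfrak m}$, define
\[ S_p(\varepsilon):=\sum_{m\in\N}\frac{P_m(z,Y)}{m!}\varepsilon^m,\qquad p\oplus\varepsilon:=(z+\varepsilon,S_p(\varepsilon)). \]
The series $S_p$ has coefficients in $\hat{\mathcal O}$ and satisfies
\begin{equation}\label{eq-S}
S_p'(\varepsilon)+S_p(\varepsilon)=(z+\varepsilon)^{-1}.
\end{equation}
Hence $S_p^{(m)}(\varepsilon)=P_m(p\oplus\varepsilon)$, and Taylor's formula gives
\begin{equation}\label{eq-flow}
(p\oplus\varepsilon)\oplus\tilde\varepsilon=p\oplus(\varepsilon+\tilde\varepsilon).
\end{equation}
So $\oplus$ is an action of the additive group $\hat{\mathfrak m}$. Letting $m$ tend to infinity in \textbf{C2}, we see that two points of $\Pi$ with the same residue lie in the same orbit.

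A \emph{lift} is a $\CC$-algebra morphism $\iota:k\longrightarrow\hat{\mathcal O}$ with $[\iota(a)]=a$ for all $a\in k$. Lifts exist by Hensel's lemma, since the characteristic is zero.

\begin{lemma}\label{lem-lift}
If $[\Pi]$ is free, then there is a lift $\iota$ such that every $p=(z,Y)\in\Pi$ with $v(z)=0$ lies in the orbit of $\iota([p])$.
\end{lemma}

\begin{proof}
Fix a lift $\iota_0$ and a transcendence basis $u_1,\ldots,u_d$ of $k$ over $\CC$. Let $\partial_1,\ldots,\partial_d$ be the corresponding commuting derivations of $k$. For each $\delta\in\hat{\mathfrak m}^d$, the formula
\[ \iota_\delta(a):=\sum_{\mu\in\N^d}\frac{\iota_0(\partial^\mu a)}{\mu!}\delta^\mu \]
defines a lift, by the Leibniz rule.

For each non-constant point $q=(\zeta,\Upsilon)\in[\Pi]$, choose $p=(z,Y)\in\Pi$ with $[p]=q$, and set
\[ G_q(\delta):=\iota_\delta(\Upsilon)-S_p\bigl(\iota_\delta(\zeta)-z\bigr). \]
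Since $\iota_0(\zeta)-z\in\hat{\mathfrak m}$ and $\hat F$ is complete of rank one, $G_q$ is a power series in $\delta$ with coefficients in $\hat{\mathcal O}$. We have
\[ [G_q(0)]=0,\qquad\Bigl[\frac{\partial G_q}{\partial\delta_l}(0)\Bigr]=\partial_l\Upsilon+(\Upsilon-\zeta^{-1})\,\partial_l\zeta. \]
The latter residues are the coordinates of $\varpi_q$ in the basis $\dd u_1,\ldots,\dd u_d$ of $\Omega_{k/\CC}$. As $[\Pi]$ is free, the rows of the residual Jacobian matrix of $(G_q)_q$ are independent. Hensel's lemma for power series therefore yields $\delta\in\hat{\mathfrak m}^d$ with $G_q(\delta)=0$ for all $q$.

Take $\iota:=\iota_\delta$. For non-constant $q$, the point $\iota(q)$ lies in the orbit of the chosen point $p$. For constant $q$, the point $\iota(q)=q$ itself belongs to $\Pi$. The lemma follows, since points of $\Pi$ with equal residues lie in a single orbit.
\end{proof}

\subsection{Compatible derivations}

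\begin{theorem}\label{th-configuration}
Every configuration $\Pi$ in $F$ is free. If $F\neq\CC$, then there are a field $L\supseteq F$ and a non-zero $\CC$-linear derivation $D:F\longrightarrow L$ that is compatible with all points of $\Pi$.
\end{theorem}

\begin{proof}
We use induction on the transcendence degree of $F$. The case $F=\CC$ is trivial. Assume that $F\neq\CC$, and keep the notations of Section~\ref{sec-lifting}. By induction, $[\Pi]$ is free. We identify $k$ with a subfield of $\hat F$ by means of a lift as in Lemma~\ref{lem-lift}.

Let $k^{\mathrm a}$ be the algebraic closure of $k$. Extend $(\hat F,v)$ to a maximal, algebraically closed valued field $L$ with value group $\R$ and residue field $k^{\mathrm a}$. Then $L$ contains $k^{\mathrm a}$ and has a cross-section $\gamma\longmapsto t^\gamma$. It is a maximal immediate extension of $k^{\mathrm a}(t^{\R})$. In residue characteristic zero, such extensions are unique up to isomorphism~\cite{Kaplansky}. So we may identify $L$ with the Hahn field $k^{\mathrm a}((t^{\R}))$.

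On $L$, consider the derivation
\[ D\Bigl(\sum_\gamma c_\gamma t^\gamma\Bigr):=\sum_\gamma\gamma c_\gamma t^\gamma. \]
It is continuous, and its field of constants is $k^{\mathrm a}$. It does not vanish on $F$, because $v$ is non-trivial on $F$.

Let us show that $D$ is compatible with each $p=(z,Y)\in\Pi$. If $v(z)<0$, then \textbf{C1} yields the convergent expansion $Y=\sum_ll!\,z^{-l-1}$, and it suffices to differentiate termwise. Otherwise $v(z)=0$, and $p=q\oplus\varepsilon$ with $q=[p]\in k^2$ and $\varepsilon\in\hat{\mathfrak m}$. The coefficients of $S_q$ are constants of $D$, so (\ref{eq-S}) gives
\[ DY=S_q'(\varepsilon)\,D\varepsilon=(z^{-1}-Y)\,Dz. \]

It remains to prove that $\Pi$ is free. Consider a relation $\sum_p\lambda_p\varpi_p=0$ in $\Omega_{F/\CC}$, where $p$ runs over the non-constant points of $\Pi$. Let $\Pi_0$ be the set of those non-constant points whose first coordinate lies in $k^{\mathrm a}$. For $p\in\Pi_0$, we have $\varepsilon=0$ above, so $p=[p]$ is a non-constant point of $[\Pi]$. In particular, $\varpi_p$ maps to zero in $\Omega_{L/k^{\mathrm a}}$.

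Applying Proposition~\ref{prop-Ax} to the image of our relation in $\Omega_{L/k^{\mathrm a}}$, we get $\lambda_p=0$ for $p\notin\Pi_0$. The forms $\varpi_p$ with $p\in\Pi_0$ are independent in $\Omega_{k/\CC}$, since $[\Pi]$ is free. The map $L\otimes_k\Omega_{k/\CC}\longrightarrow\Omega_{L/\CC}$ is injective in characteristic zero, so the remaining $\lambda_p$ vanish too.
\end{proof}

\section{O-minimality}\label{sec-ominimal}

In this section we prove Theorem~\ref{th-defects}. Fix arbitrary complex numbers $a_{\xi,j}$ for $\xi>0$ and $j=1,2$, and set $a_{-\xi,j}:=\overline{a_{\xi,j}}$. For $\xi\neq0$, write $s_\xi:=1+\ii\xi$, and let $\varphi_{\xi,j}$ be the function (\ref{eq-phi}) with $a_j=a_{\xi,j}$. Note that $\varphi_{-\xi,j}$ is the complex conjugate of $\varphi_{\xi,j}$.

The idea is as follows. If there were a function $B$ with derivative zero and with $B(x+\alpha_j)=B(x)+a_{\xi,j}$, then $\varphi_{\xi,1}$ and $\varphi_{\xi,2}$ would be twisted differences of the single solution $\Eu(s_\xi x)+B(x)\e^{-s_\xi x}$ of Euler's equation. No such function exists on a half-line, unless $a_{\xi,1}=a_{\xi,2}=0$. But one does exist near any finite set of points, because $1$ and $\sqrt2$ are linearly independent over $\Q$. This is enough for Lion's criterion, which we verify in an ultrapower, as is also done in~\cite{CKP}.

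\subsection{Configurations in an ultrapower}

Let ${}^*\R$ be the ultrapower of $\R$ by a non-principal ultrafilter on $\N$, and let ${}^*\CC:={}^*\R[\ii]$. Every real or complex function extends to the ultrapower, and we use the same name for its extension. We equip ${}^*\CC$ with the valuation ring of finite elements. Its residue map is the standard part $\operatorname{st}$.

\begin{lemma}\label{lem-ultra}
Let $\Xi\subseteq\R^{\neq}$ and $X\subseteq{}^*\R^{\geqslant1}$ be finite sets. Assume that $X$ contains the standard parts of its finite elements. Then there are $Y_{\xi,x}\in{}^*\CC$, for $\xi\in\Xi$ and $x\in X$, such that the set
\[ \Pi:=\{(s_\xi x,Y_{\xi,x}):\xi\in\Xi,\ x\in X\} \]
satisfies \textbf{C1}--\textbf{C3}, and such that
\begin{equation}\label{eq-coboundary}
\varphi_{\xi,j}(x)=\e^{s_\xi\alpha_j}Y_{\xi,x+\alpha_j}-Y_{\xi,x}\qquad\text{whenever }x,x+\alpha_j\in X.
\end{equation}
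\end{lemma}

\begin{proof}
Call two elements of $X$ equivalent if their difference is finite. Choose a representative in each class. For $x\in X$ with representative $x_0$, set $\nu(x):=\operatorname{st}(x-x_0)\in\R$. For $\xi\in\Xi$, choose a $\Q$-linear map $B_\xi$ from the $\Q$-span of $\{\alpha_1,\alpha_2\}\cup\nu(X)$ to $\CC$, with $B_\xi(\alpha_j)=a_{\xi,j}$. Define
\[ Y_{\xi,x}:=\Eu(s_\xi x)+B_\xi(\nu(x))\,\e^{-s_\xi x}. \]
Since $\nu(x+\alpha_j)=\nu(x)+\alpha_j$, we obtain (\ref{eq-coboundary}).

Fix $\xi$ and $x$. Then $Y_{\xi,x}=V(x)$ for the ordinary function
\[ V(t):=\Eu(s_\xi t)+b\,\e^{-s_\xi t}\quad(t\geqslant1),\qquad b:=B_\xi(\nu(x))\in\CC. \]
By (\ref{eq-estimate}), the function $t^mP_m(s_\xi t,V(t))$ is bounded on $[1,\infty)$, for every $m$. This gives \textbf{C1}. It also shows that each derivative $V^{(m)}(t)=s_\xi^mP_m(s_\xi t,V(t))$ is bounded on $[1,\infty)$.

Suppose that $s_{\tilde\xi}\tilde x-s_\xi x\prec1$. Taking real parts gives $\tilde x-x\prec1$. Taking imaginary parts then gives $\tilde\xi=\xi$, because $x\geqslant1$. Hence $\nu(\tilde x)=\nu(x)$, and $Y_{\tilde\xi,\tilde x}=V(\tilde x)$ for the same function $V$. So \textbf{C2} follows from Taylor's inequality for $V$.

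Finally, if $x$ is finite, then the point indexed by $(\xi,\operatorname{st}x)$ lies in $\CC^2$. This gives \textbf{C3}.
\end{proof}

\subsection{Regular zeros}

\begin{theorem}\label{th-ominimal}
The expansion of the real field by the real and imaginary parts of all functions $\varphi_{\xi,j}:[1,\infty)\longrightarrow\CC$ is o-minimal.
\end{theorem}

\begin{proof}
Consider the $\R$-algebra of functions on $\R^n$ generated by the coordinates and by the real and imaginary parts of the functions
\begin{equation}\label{eq-generators}
u\longmapsto\varphi_{\xi,j}\bigl(1+\ell(u)^2\bigr),\qquad\ell:\R^n\longrightarrow\R\text{ affine}.
\end{equation}
Let $\mathfrak F_n$ consist of the quotients of elements of this algebra by elements without zeros. By (\ref{eq-phi-der}), this defines a geometric family. In view of Theorem~\ref{th-Lion}, it suffices to show that every $\Phi\in(\mathfrak F_n)^n$ has finitely many regular zeros.

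Assume that $\Phi$ has infinitely many regular zeros. A sequence of pairwise distinct ones defines a point $u\in({}^*\R)^n\setminus\R^n$ at which $\Phi$ vanishes and has an invertible Jacobian matrix.

Only finitely many functions (\ref{eq-generators}) occur in $\Phi$. Let $\Xi$ consist of the numbers $\pm\xi$ for the indices $\xi$ that occur. Let $X$ consist of the elements
\[ 1+\ell(u)^2+\beta,\qquad\beta\in\{0,\alpha_1,\alpha_2\}, \]
for the maps $\ell$ that occur, together with the standard parts of those that are finite. Take $Y_{\xi,x}$ and $\Pi$ as in Lemma~\ref{lem-ultra}, and let
\[ F:=\CC\bigl(u_1,\ldots,u_n,\ Y_{\xi,x}:\xi\in\Xi,\ x\in X\bigr)\subseteq{}^*\CC. \]
Then $F\neq\CC$, and $\Pi$ is a configuration in $F$. Theorem~\ref{th-configuration} provides a non-zero $\CC$-linear derivation $D:F\longrightarrow L$ with
\begin{equation}\label{eq-DY}
DY_{\xi,x}=(x^{-1}-s_\xi Y_{\xi,x})\,Dx\qquad(\xi\in\Xi,\ x\in X).
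\end{equation}

For $x=1+\ell(u)^2$, relations (\ref{eq-coboundary}), (\ref{eq-DY}), and (\ref{eq-phi-der}) show that $\varphi_{\xi,j}(x)\in F$ and
\[ D\bigl(\varphi_{\xi,j}(x)\bigr)=\varphi_{\xi,j}'(x)\,Dx. \]
The same holds for the real and imaginary parts of $\varphi_{\xi,j}$, which are $\CC$-linear combinations of $\varphi_{\xi,j}$ and $\varphi_{-\xi,j}$. This chain rule is preserved under sums, products, and quotients. Therefore
\[ 0=D\bigl(\Phi_m(u)\bigr)=\sum_{l=1}^n\frac{\partial\Phi_m}{\partial u_l}(u)\,Du_l\qquad(m=1,\ldots,n). \]
Since the Jacobian matrix is invertible, we get $Du_1=\cdots=Du_n=0$. Hence $D$ vanishes on $X$, and on every $Y_{\xi,x}$ by (\ref{eq-DY}). So $D=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-defects}]
For $\xi>0$, take $a_{\xi,1}:=1$ and $a_{\xi,2}:=\ii\,c(\xi)/2$. Apply Theorem~\ref{th-Pfaff} to the structure of Theorem~\ref{th-ominimal}, and let $\HH_c$ be the Hardy field of the resulting o-minimal structure. Then $\HH_c[\ii]$ contains the germs $g_j=\e^x\varphi_{\xi,j}$, and $\HH_c$ contains antiderivatives $h_j$ as in (\ref{eq-A3}). By Example~\ref{ex-solution}, these germs solve $\mathbf A_\xi$ with defect $2\Im(\overline{a_{\xi,1}}\,a_{\xi,2})=c(\xi)$.
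\end{proof}

\section{The limits of formal asymptotics}\label{sec-conclusion}

\subsection{Embeddings}

An embedding of $\HH_c$ into a shift field $K$ sends $\e^x$ to an element $e$ with $e'=e>0$. It sends our solution of $\mathbf A_\xi$ to a solution of the area system for $r=e/x$, with the same real defect $c(\xi)$.

\begin{proof}[Proof of Theorem~\ref{th-surreal}]
If $\HH_c$ embeds into a shift field of one of the two kinds, then Proposition~\ref{prop-vanishing} gives $c(\xi)=0$ for all $\xi>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-joint}]
Assume that $\HH_c$ and $\HH_d$ both embed into a shift field $K$, and let $e$ and $\tilde e$ be the two images of $\e^x$. Then $(\tilde e/e)'=0$, so $\tilde e=\lambda e$ for a non-zero constant $\lambda$. Lemma~\ref{lem-rigid} yields $d(\xi)=\lambda^2c(\xi)$ for all $\xi>0$. In particular, $c$ and $d$ have the same zeros. The structures associated to the $2^{2^{\aleph_0}}$ functions $\R^{>}\longrightarrow\{0,1\}$ therefore form the required family.
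\end{proof}

Every Hardy field is contained in an ordered differential field whose theory is NIP, by~\cite{ADH17,ADHmax}. This also breaks down in the presence of two translations.

\begin{corollary}
There is an o-minimal expansion of the real field such that every shift field containing its Hardy field has the independence property.
\end{corollary}

\begin{proof}
Choose $\Q$-linearly independent positive reals $\xi_m$ and $\eta_J$, for $m\in\N$ and $J\subseteq\N$. Choose $c$ such that $c(\xi_m+\eta_J)\neq0$ exactly when $m\in J$. Consider the formula in the variables $(\xi,\chi_1,\chi_2;\eta,\tilde\chi_1,\tilde\chi_2)$ which states that, for some $e$ with $e'=e>0$, the area system with parameters $\xi+\eta$, $\chi_j\tilde\chi_j$, and $r=e/x$ has a solution with non-zero defect. Evaluate it at
\[ \xi=\xi_m,\qquad\chi_j=\e^{\ii\xi_m\alpha_j},\qquad\eta=\eta_J,\qquad\tilde\chi_j=\e^{\ii\eta_J\alpha_j}. \]
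By Lemma~\ref{lem-rigid}, it holds in a shift field containing $\HH_c$ if and only if $m\in J$.
\end{proof}

\subsection{Undecidability}

Let $\HH_1$ be the Hardy field associated to the constant function $c=1$.

Given a real unknown $\xi$, we introduce further real unknowns $r,h_1,h_2$ and complex unknowns $\chi,g_1,g_2$. Let $\mathbf Z(\xi)$ consist of the equations (\ref{eq-A1})--(\ref{eq-A3}) for $\chi_1=1$ and $\chi_2=\chi$, together with
\[ \xi'=0,\qquad\chi'=0,\qquad\chi\bar\chi=1,\qquad\kappa=1. \]
After separating real and imaginary parts, this is a system in the sense of the introduction.

For any solution of $\mathbf Z(\xi)$ in $\mathcal C$, Lemma~\ref{lem-resonance} gives $\e^{\ii\xi}=1$, that is, $\xi\in2\pi\Z$. Conversely, by Theorem~\ref{th-defects}, every positive $\xi\in2\pi\Z$ extends to a solution of $\mathbf Z(\xi)$ in $\HH_1$.

Given $P\in\Z[N_1,\ldots,N_m]$, let $\Sigma_P$ be the system
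\[ \begin{array}{l}
\mathbf Z(\xi_0),\qquad(\xi_0-6)(7-\xi_0)\,t_0^2=1,\\[2pt]
\mathbf Z(\xi_l),\qquad\xi_l=n_l\xi_0,\qquad n_lt_l^2=1\qquad(l=1,\ldots,m),\\[2pt]
P(n_1,\ldots,n_m)=0,
\end{array} \]
where each copy of $\mathbf Z$ has its own auxiliary unknowns.

\begin{proposition}\label{prop-Diophantine}
The following are equivalent:
\begin{enumerate}[a)]
\item $P$ has a zero in positive integers;
\item $\Sigma_P$ has a solution in $\HH_1$;
\item $\Sigma_P$ has a solution in $\mathcal C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a zero $(n_1,\ldots,n_m)$ as in (a), take $\xi_0:=2\pi$ and $\xi_l:=2\pi n_l$. These values extend to a solution in $\HH_1$, with real $t_0,\ldots,t_m$. So (a) implies (b), which clearly implies (c).

For a solution in $\mathcal C$, all $\xi_l$ lie in $2\pi\Z$, and $6<\xi_0<7$. Hence $\xi_0=2\pi$ and the $n_l$ are integers. They are positive because $n_lt_l^2=1$. So (c) implies (a).
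\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-undecidable}]
Each of the three notions of solvability in the theorem follows from solvability in $\HH_1$ and implies solvability in $\mathcal C$. For $\Sigma_P$, each is therefore equivalent to the existence of a zero of $P$ in positive integers. The map $P\longmapsto\Sigma_P$ is computable. By the theorem of Davis, Putnam, Robinson, and Matiyasevich~\cite{Mat}, the set of integer polynomials without such a zero is not recursively enumerable.
\end{proof}

\begin{corollary}
Let $T$ be a recursively enumerable set of first order sentences, in the language of ordered fields with derivation and composition, that hold in the Hardy fields of all o-minimal expansions of the real field. Then some system has no solution in any Hardy field, although $T$ does not prove that it has no solution.
\end{corollary}

\begin{proof}
Otherwise, since $T$ holds in $\HH_1$, enumerating the consequences of $T$ would enumerate the polynomials without a zero in positive integers.
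\end{proof}

\subsection{Concluding remarks}

\begin{remark}
In the proofs, $\sqrt2$ can be replaced by any positive irrational number, but not by a rational one. Indeed, assume that $m\alpha_1=n\alpha_2$ for positive integers $m,n$. The solution of Example~\ref{ex-solution} then satisfies
\[ \sum_{l<m}\tau_1^lg_1-\sum_{l<n}\tau_2^lg_2=(ma_1-na_2)\,\e^{-\ii\xi x}. \]
In a Hardy field closed under both translations, this forces $ma_1=na_2$, so the defect vanishes. We do not know whether Theorems~\ref{th-joint} and~\ref{th-undecidable} hold for the derivation together with a single translation.
\end{remark}

\begin{remark}
We have
\[ \varphi_{\xi,j}(x)-a_{\xi,j}\e^{-s_\xi x}=\int_0^{\alpha_j}\frac{\e^{s_\xi t}}{x+t}\,\dd t, \]
and the right hand side is analytic at infinity. So our structures have no o-minimal expansion that defines all restricted analytic functions. We do not know whether similar examples exist among the expansions of $\R_{\mathrm{an},\exp}$.
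\end{remark}

\section*{Glossary}

\begin{tabular}{ll}
$\sigma_1,\sigma_2$ & translations by $\alpha_1=1$ and $\alpha_2=\sqrt2$\\
$\nabla,\ \tau_j,\ \pair pq$ & twisted derivation, twisted translations, and $\Im(\bar pq)$\\
$\mathbf A_\xi$ & area system for $r=\e^x/x$ and $\chi_j=\e^{\ii\xi\alpha_j}$\\
$\kappa$ & defect of a solution of the area system\\
$\HH_c$ & Hardy field in which $\mathbf A_\xi$ has defect $c(\xi)$\\
$\mathcal C$ & germs that are eventually $C^n$ for every $n$\\
$\Eu,\ \varphi_{\xi,j}$ & solution of Euler's equation and its perturbed differences\\
$\varpi_p$ & the form $\dd Y+(Y-z^{-1})\,\dd z$ for $p=(z,Y)$\\
$[\Pi]$ & residual configuration of $\Pi$
\end{tabular}

\end{document}
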